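\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\begin{document}
\title{Exact Bounds for Refined Assortment Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In refined assortment optimization a firm may lower the utility of a product as well as withdraw it. Berbeglia, Flores and Gallego bounded the resulting gain by a factor $\omega_n=n-(n-1)\alpha^{1/(n-1)}$ for regular choice models and by a factor $m$ for the latent class MNL. Here $n$ counts products, $m$ counts segments, and $\alpha$ is the ratio of the lowest to the highest revenue. We replace these bounds by exact worst-case ratios. For regular models we find the ratio for every revenue vector and every refinement: it is the expected length of an explicit random descent through the products. With $L$ refinement levels its supremum is $\E\min(L,1+Z)$, where $Z$ is Poisson with mean $\ln(1/\alpha)$. For the latent class MNL the ratio is exactly $\omega_{\min(m,n)}$, and revenue-ordered assortments achieve this guarantee even against personalized refinement. For arbitrary regular segments with the monotone-utility property we lower the factor $m$ to $(1-(1-\alpha)^m)/\alpha$, which is exact for two segments.
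\end{abstract}

\section{Introduction}

A cheap product attracts consumers who would otherwise leave, but it also draws demand away from expensive products. In the traditional assortment optimization problem (TAOP) the firm can only offer such a product or withhold it. The refined assortment optimization problem (RAOP) of \citet{BFG} adds a third option, which is to offer it in a less attractive form, for instance with a delay. We ask exactly how much this option can be worth.

Most known answers go through revenue-ordered assortments, which are optimal for the multinomial logit (MNL) model \citep{TvR}. For the latent class MNL (LC-MNL) with $m$ segments they lose at most a factor $m$ against the TAOP \citep{RSTT}. For random utility models the loss is at most logarithmic in $1/\alpha$ \citep{AFLS}, and \citet{BJ} obtained the factor $1+\ln(1/\alpha)$ for all regular models. \citet[Theorem 1]{BFG} proved the factor $\omega_n\le 1+\ln(1/\alpha)$ against a firm that both refines and personalizes. Their Theorem 2 bounds the gain from refinement by $m$ when every segment has the monotone-utility property, as the MNL does. Their LC-MNL examples approach $\min(m,n)$, but only as $\alpha\to0$.

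Later work has studied other benchmarks and models. \citet{EHT} show that the value of personalization under the LC-MNL can grow linearly in $m$. \citet{GB} consider a clairvoyant firm, which gains at most a factor $2$ under the MNL and up to a factor $n$ under general random utility models. \citet{BST} prove that refinement gains nothing under the perception-adjusted Luce model. To our knowledge, the best bound in terms of $n$, $m$ and $\alpha$ for the LC-MNL has remained $\min(m,\omega_n)$. We also know of no sharp bound for discrete sets of refinement levels, a case that \citet{BFG} propose for future study.

\subsection{Contributions}

\begin{itemize}
\item For every revenue vector $r$ and every refinement $x$, we determine the largest possible ratio $\Phi(r,x)$ between the revenue of $x$ and that of the TAOP over all regular models. The upper bound contains Theorem 1 of \citet{BFG} as its extreme case (Section~\ref{sub:regular}).

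\item If the firm uses at most $L$ refinement levels, the worst-case ratio is $\E\min(L,1+Z)$, with $Z$ Poisson of mean $\ln(1/\alpha)$. This holds for any number of segments (Section~\ref{sub:levels}).

\item For the LC-MNL we improve $\min(m,\omega_n)$ to $\omega_{\min(m,n)}$ and prove that this is tight for all $n$, $m$ and $\alpha$. We also find the exact ratio for each revenue vector, and characterize it when the number of levels is limited as well (Section~\ref{sub:mnl}).

\item For regular segments with the monotone-utility property we improve $m$ to $(1-(1-\alpha)^m)/\alpha$. This is tight for $m=2$. For $m\ge3$ we prove a lower bound that is close asymptotically, but we do not determine the exact constant (Section~\ref{sub:monotone}).
\end{itemize}

Two ingredients come from earlier work. Slicing expected revenue at revenue thresholds is the method of \citet{BJ}. Worst-case consumers who slightly prefer cheaper products, until refinement reverses the preference, appear in Proposition 1 of \citet{BFG}.

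\section{Model}\label{sec:model}

The products $N=\{1,\dots,n\}$ have revenues $r_1\ge\dots\ge r_n>r_{n+1}:=0$, and $\alpha:=r_n/r_1$. A \emph{refinement} $x\in[0,1]^n$ changes the mean utility of product $i$ from $u_i$ to $u_i+\ln x_i$. Its \emph{levels} are the distinct positive values of its coordinates. We identify an assortment $S\subseteq N$ with its indicator vector. The choice probabilities are $p_i(x)$ for $i\in N\cup\{0\}$, where $0$ is the outside alternative, and $p_i(x)=0$ if $x_i=0$. The expected revenue is $R(x):=\sum_{i\in N}r_ip_i(x)$.

We call a model \emph{regular} if improving one alternative never helps another:
\begin{itemize}
\item[(A1)] $p_i(x)$ is non-increasing in $x_k$ for all $i\in N\cup\{0\}$ and $k\in N\setminus\{i\}$;
\item[(A2)] $p_i(\lambda x)\le p_i(x)$ for all $i\in N$ and $0<\lambda\le1$.
\end{itemize}
Condition (A2) is the case in which the improved alternative is the outside one. Indeed, under the normalization $u_0=0$ of \citet{BFG}, raising $u_0$ means lowering all product utilities equally. Their proofs use only (A1), and we use (A2) only through Lemma~\ref{lem:main}.

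Both conditions hold in every random utility model (RUM), by which we mean that the consumer maximizes $u_i+\ln x_i+\varepsilon_i$ for a noise vector $\varepsilon$ with an arbitrary fixed joint law. We allow $\varepsilon_i=-\infty$ for a product that is not considered. Ties are broken in a fixed order that starts with the outside alternative.

With segments $M=\{1,\dots,m\}$ of weights $\theta_j$ we have $R=\sum_j\theta_jR_j$, and a mixture of regular segments is regular. An instance with fewer than $m$ segments counts as one with $m$, since a segment can be split into identical copies. Let $\cR^o$ be the best revenue of a revenue-ordered assortment $\{1,\dots,i\}$, and let
\[
\cR^*:=\max_{S\subseteq N}R(S),\qquad \bar\cR:=\sup_xR(x),\qquad \bar\cR^p:=\sum_{j\in M}\theta_j\bar\cR_j
\]
be the values of the TAOP, the RAOP and the personalized RAOP. A subscript $j$ refers to segment $j$ alone. Then $\cR^o\le\cR^*\le\bar\cR\le\bar\cR^p$. Put
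\[
\omega(r):=\sum_{i\in N}\Big(1-\frac{r_{i+1}}{r_i}\Big),\qquad \omega_1:=1,\qquad \omega_k:=k-(k-1)\alpha^{1/(k-1)}\quad(k\ge2).
\]
For non-empty $K\subseteq N$, define $\omega(r_K)$ in the same way from the subvector $r_K$. The AM--GM inequality gives $\omega(r_K)\le\omega_{|K|}$, with equality if $r_K$ is a geometric progression from $r_1$ to $r_n$. The sequence $\omega_k$ increases to $1+\ln(1/\alpha)$.

\begin{example}\label{ex}
Let $r=(8,4,2,1)$. Four consumer types, with weights $\frac18,\frac18,\frac18,\frac58$, consider the sets $\{1,2,3,4\}$, $\{2,4\}$, $\{3,4\}$ and $\{4\}$. Each values the products she considers highly and slightly prefers cheaper ones. Then $\cR^*=1$. Under $x=(1,\frac12,\frac12,\frac14)$, type $i$ buys product $i$ and $R(x)=19/8$. This is less than $\omega_4=5/2$, and we will see that no regular model gives a larger gain with three levels.
\end{example}

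We now define the quantity that governs our bounds. Let $V\subseteq N$ be non-empty, and let $\prec$ be a relation on $V$ such that $k\prec i$ implies $r_k<r_i$. Starting from the cheapest products, and with $\max\emptyset:=0$, define
\begin{equation}\label{eq:y}
b_i(z):=\max\{y_k:\ k\prec i,\ r_k<z\},\qquad y_i:=1+\frac1{r_i}\int_0^{r_i}b_i(z)\,dz\qquad(i\in V).
\end{equation}
Let
\[
\Phi(\prec):=\max_{i\in V}y_i,\qquad T_s:=\{i\in V:y_i\ge s\}\quad\text{for }0<s\le\Phi(\prec).
\]
The recursion describes a \emph{random descent}. At product $i$, draw $z$ uniformly from $(0,r_i)$. Move to a product attaining the maximum in $b_i(z)$, chosen by a fixed rule, or stop if there is none. By induction, $y_i$ is the expected number of products visited from $i$, counting $i$ itself.

For a refinement $x\ne0$, take $V=\{i:x_i>0\}$ and
\[
k\prec_xi\iff r_k<r_i\ \text{ and }\ x_k<x_i,
\]
and write $\Phi(r,x):=\Phi(\prec_x)$. Each step of this descent moves to a product that is both cheaper and more heavily refined. In Example~\ref{ex}, $y=(\frac{19}8,\frac74,\frac32,1)$.

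\section{Tight bounds}

We first show that $\Phi(r,x)$ is the exact worst-case gain from $x$. We then treat a limited number of levels, the LC-MNL, and segments with the monotone-utility property.

\subsection{Rounding a Refined Assortment: Performance Guarantees}\label{sub:regular}

Suppose that the firm replaces $x$ by an assortment $T$. The first lemma says, in effect, that the demand for $i\in T$ can be cannibalized only by products that were more heavily refined than $i$.

\begin{lemma}\label{lem:main}
Let the model be regular, $x\in[0,1]^n$ and $T\subseteq N$. For $i\in T$ put
\[
c_i(T,x):=\min\big(\{r_i\}\cup\{r_k:k\in T,\ x_k<x_i\}\big).
\]
Then $R(T)\ge\sum_{i\in T}p_i(x)\,c_i(T,x)$.
\end{lemma}

\begin{proof}
Fix $z>0$ and let
\[
A:=\{k\in T:r_k<z\},\qquad \delta:=\min\big(\{1\}\cup\{x_k:k\in A\}\big),\qquad B:=\{i\in T\setminus A:x_i\le\delta\}.
\]
Then $B=\{i\in T:c_i(T,x)\ge z\}$. The lemma follows by integrating over $z$ once we show that
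\begin{equation}\label{eq:slice}
\sum_{i\in B}p_i(x)\le\sum_{i\in T\setminus A}p_i(T).
\end{equation}
If $\delta=0$, the left side vanishes. Otherwise let $w_i:=\min(x_i,\delta)$ for $i\in T$ and $w_i:=0$ for $i\notin T$. We have $w\le x$, with equality on $B$. Hence (A1) and (A2) give
\[
p_i(x)\le p_i(w)\le p_i(w/\delta)\qquad(i\in B).
\]
The vector $w/\delta\in[0,1]^n$ equals $1$ on $A$ and $0$ outside $T$. Passing from $w/\delta$ to $T$ therefore only raises coordinates in $T\setminus A$. By (A1), this does not increase the probability of any alternative in $A\cup\{0\}$. So it does not decrease the total probability of $T\setminus A$. Since $B\subseteq T\setminus A$, we obtain \eqref{eq:slice}.
\end{proof}

The second lemma shows that \eqref{eq:y} keeps each product in the sets $T_s$ long enough to make up for this cannibalization.

\begin{lemma}\label{lem:area}
For $i\in V$ and $0<s\le y_i$, let $g_i(s):=\min\big(\{r_i\}\cup\{r_k:k\in T_s,\ k\prec i\}\big)$. Then $\int_0^{y_i}g_i(s)\,ds\ge r_i$.
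\end{lemma}

\begin{proof}
If $0<z<r_i$ and $b_i(z)<s\le y_i$, then no $k\prec i$ with $r_k<z$ lies in $T_s$, so $g_i(s)\ge z$. By Fubini's theorem the integral is at least $\int_0^{r_i}(y_i-b_i(z))\,dz$, which equals $r_i$ by \eqref{eq:y}.
\end{proof}

\begin{theorem}\label{thm:main}
For every regular model and every refinement $x\ne0$,
\[
R(x)\le\Phi(r,x)\,\cR^*.
\]
More generally, let regular segments $j\in M$ receive refinements $x^j$ supported on $V$. Suppose that $k\prec i$ whenever $k,i\in V$, $r_k<r_i$ and $x^j_k<x^j_i$ for some $j$. Then
\[
\sum_{j\in M}\theta_jR_j(x^j)\le\Phi(\prec)\,\max_sR(T_s).
\]
\end{theorem}

\begin{proof}
The hypothesis on $\prec$ gives $c_i(T_s,x^j)\ge g_i(s)$ for $i\in T_s$. By Lemmas~\ref{lem:main} and~\ref{lem:area},
\[
\int_0^{\Phi(\prec)}R_j(T_s)\,ds\ \ge\ \sum_{i\in V}p^j_i(x^j)\int_0^{y_i}g_i(s)\,ds\ \ge\ \sum_{i\in V}r_i\,p^j_i(x^j)=R_j(x^j).
\]
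Multiply by $\theta_j$ and sum over $j$. The first claim is the case of one segment and the relation $\prec_x$.
\end{proof}

There are at most $n$ distinct sets $T_s$. They can be computed from $r$ and $x$ in $O(n^2)$ operations, without knowing the choice model.

To recover Theorem 1 of \citet{BFG}, take $V=N$ and the \emph{complete} relation, in which $k\prec i$ whenever $r_k<r_i$. The numbers $Y_i:=\sum_{l=i}^n(1-r_{l+1}/r_l)$, with $Y_{n+1}:=0$, are non-increasing and satisfy
\[
r_lY_l-r_{l+1}Y_{l+1}=(r_l-r_{l+1})(1+Y_{l+1}).
\]
Summing over $l\ge i$ shows that they solve \eqref{eq:y}. Thus $\Phi(\prec)=\omega(r)$, the sets $T_s$ are revenue-ordered, and $\bar\cR^p\le\omega(r)\cR^o\le\omega_n\cR^o$. Deleting pairs from a relation can only lower the $y_i$, so $\Phi(r,x)\le\omega(r)$ for every $x$.

We next show that the first bound in Theorem~\ref{thm:main} is attained for every $r$ and $x$. The statement allows subrelations of $\prec_x$ for later use.

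\begin{proposition}\label{prop:tight}
Fix $r$ and $x\neq0$. Let $\prec$ be a transitive relation on $V=\{i:x_i>0\}$ that is contained in $\prec_x$.
\begin{itemize}
\item[(a)] There is a RUM with at most $|V|$ deterministic types in which $R(x)\ge\Phi(\prec)\,\cR^*>0$.
\item[(b)] There are LC-MNL instances with at most $|V|$ segments, indexed by $\beta>0$, in which $\liminf_{\beta\to\infty}R(x^\beta)/\cR^*\ge\Phi(\prec)$. Here $x^\beta:=(x_1^\beta,\dots,x_n^\beta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Start the random descent at a product $i^*$ with $y_{i^*}=\Phi(\prec)$, and let $\pi_i$ be the probability that it visits $i$. No product is visited twice, so $\sum_i\pi_i=\Phi(\prec)$.

For each $i\in V$ create a type of weight $C\pi_i/r_i$, where $C>0$ normalizes the weights. Type $i$ considers only the products in $D_i:=\{i\}\cup\{k:k\prec i\}$. Her outside utility is $0$, and her utility for $k\in D_i$ is
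\[
u^i_k:=H+\eta\,(r_i-r_k).
\]
Choose $H$ so that $H+\ln x_k>0$ for all $k\in V$. Choose $\eta>0$ so that $\eta r_1<\ln(x_i/x_k)$ whenever $k\prec i$. Under $x$, type $i$ then buys product $i$. Hence $R(x)=C\sum_i\pi_i=C\,\Phi(\prec)$.

Now fix an assortment $T$. Let $h_i:=1$ if $T\cap D_i\ne\emptyset$, and $h_i:=0$ otherwise. Let $a_i$ be the payment of type $i$. It is the lowest revenue in $T\cap D_i$, or $0$ if this set is empty. Let $P_{ik}$ be the transition probabilities of the descent. We claim that
\begin{equation}\label{eq:tele}
\frac{a_i}{r_i}\le h_i-\sum_kP_{ik}h_k .
\end{equation}
By transitivity, $D_k\subseteq D_i$ whenever $k\prec i$. So if $h_i=0$, both sides vanish. Suppose that $h_i=1$ and that the draw $z$ takes the descent from $i$ to some $k$ with $h_k=1$. Then $T\cap D_i$ contains a product of revenue at most $r_k<z$, so $z>a_i$. This has probability at most $1-a_i/r_i$, which proves \eqref{eq:tele}.

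We have $\sum_i\pi_iP_{ik}=\pi_k$ for $k\ne i^*$, while the same sum is $0$ for $k=i^*$. Multiplying \eqref{eq:tele} by $C\pi_i$ and summing over $i$ gives $R(T)\le Ch_{i^*}\le C$. Since $R(\{i^*\})>0$, part (a) follows.

For (b), replace type $i$ by an MNL segment. Its attraction value is $1$ for the outside alternative, $\exp(\beta u^i_k)$ for $k\in D_i$, and $\exp(-\beta)$ for the other products. Under $x^\beta$, product $k\in D_i$ has attraction $\exp(\beta(u^i_k+\ln x_k))$. As $\beta\to\infty$, choices concentrate on the utility maximizers, and tied maximizers have equal revenues. So $R(x^\beta)\to C\,\Phi(\prec)$, and each of the finitely many values $R(T)$ tends to its value in (a).
\end{proof}

The relation $\prec_x$ is transitive. Consequently, for every revenue vector and every feasible set $\Theta$ with $\{0,1\}^n\subseteq\Theta\subseteq[0,1]^n$,
\begin{equation}\label{eq:exact}
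\max_{\text{regular models}}\ \frac{\sup_{x\in\Theta}R(x)}{\cR^*}\ =\ \max_{x\in\Theta\setminus\{0\}}\Phi(r,x),
\end{equation}
where models with $\cR^*=0$ are excluded.

\subsection{Bounds for a Limited Number of Refinement Levels}\label{sub:levels}

A firm often has only a few ways to degrade a product. One example is the sequential assortment commitment problem of \citet{BFG}, in which forward-looking consumers face an announced schedule of assortments. With $L$ periods and a waiting cost that depends only on the period, a schedule is a refinement with at most $L$ levels.

Let $I_1,\dots,I_n$ be independent Bernoulli variables with $\E I_i=1-r_{i+1}/r_i$, so that $I_n=1$. Let $Z$ be Poisson with mean $\ln(1/\alpha)$. Observe that $\omega(r)=\E[I_1+\dots+I_n]$. Limiting the number of levels truncates this sum, and we define
\[
\Pi_L(r):=\E\min(L,\ I_1+\dots+I_n).
\]
This quantity depends only on the distinct revenues, because $I_i=0$ when $r_i=r_{i+1}$.

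\begin{theorem}\label{thm:levels}
For every regular model and every refinement $x$ with at most $L$ levels,
\[
R(x)\le\Pi_L(r)\,\cR^*\le\E[\min(L,1+Z)]\,\cR^*.
\]
\end{theorem}

\begin{proof}
For $d\ge0$ let $f_d(i):=\E\min(d,I_i+\dots+I_n)$, with $f_d(n+1):=0$. This is non-decreasing in $d$ and non-increasing in $i$. The first success among $I_i,\dots,I_n$ occurs at index $l$ with probability $(r_l-r_{l+1})/r_i$. Conditioning on $l$ gives
\begin{equation}\label{eq:f}
f_d(i)=1+\frac1{r_i}\sum_{l=i}^n(r_l-r_{l+1})\,f_{d-1}(l+1)\qquad(d\ge1).
\end{equation}

Let $x\ne0$ and use the relation $\prec_x$. We show by induction on $d$ that $y_i\le f_d(i)$ if at most $d$ levels lie in $(0,x_i]$. For $d=1$, both sides equal $1$. For $d>1$, the induction hypothesis gives $y_k\le f_{d-1}(k)$ for all $k\prec_xi$. If $z\in(r_{l+1},r_l)$, then $r_k<z$ means $k\ge l+1$, so $b_i(z)\le f_{d-1}(l+1)$. Comparing \eqref{eq:y} with \eqref{eq:f} completes the induction. Hence $\Phi(r,x)\le f_L(1)=\Pi_L(r)$, and Theorem~\ref{thm:main} gives the first inequality.

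For $i<n$ we may write $I_i=\min(1,Z_i)$, where the $Z_i$ are independent Poisson variables with means $\ln(r_i/r_{i+1})$. Their sum has the law of $Z$, which gives the second inequality.
\end{proof}

\begin{proposition}\label{prop:levels}
Let $L\ge2$. Fix levels $1\ge\delta_1>\dots>\delta_L>0$ and values $\rho_1>\dots>\rho_\kappa>0$. There is a RUM whose distinct revenues are these values, and a refinement $x$ using only these levels, with $R(x)=\Pi_L(\rho)\,\cR^*>0$. For each $\alpha$, the factor $\E\min(L,1+Z)$ cannot be lowered.
\end{proposition}

\begin{proof}
The products are the integer sequences $\sigma=(\sigma_1,\dots,\sigma_d)$ with $1=\sigma_1<\dots<\sigma_d\le\kappa$ and $d\le L$. Product $\sigma$ has revenue $\rho_{\sigma_d}$ and $x_\sigma:=\delta_d$. Put $\sigma'\prec\sigma$ if $\sigma'$ is a proper extension of $\sigma$. This relation is transitive and contained in $\prec_x$.

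Compute the functions $f_d$ from the vector $\rho$, with $\rho_{\kappa+1}:=0$. We show that $y_\sigma=f_{L-d+1}(\sigma_d)$, by downward induction on the length $d$. For $d=L$, both sides equal $1$. Let $d<L$, $l\ge\sigma_d$ and $z\in(\rho_{l+1},\rho_l)$. The proper extensions of $\sigma$ with revenue below $z$ are those whose last entry is at least $l+1$. By the monotonicity of $f$, the best one is $(\sigma,l+1)$ if $l<\kappa$, and there is none if $l=\kappa$. In both cases $b_\sigma(z)=f_{L-d}(l+1)$, so \eqref{eq:f} completes the induction.

Thus $\Phi(\prec)=\Pi_L(\rho)$. Proposition~\ref{prop:tight}(a) and Theorem~\ref{thm:levels} now give the first claim.

The second claim is trivial for $\alpha=1$. For $\alpha<1$, let $\rho$ be geometric with $\rho_\kappa/\rho_1=\alpha$. Then $I_1+\dots+I_{\kappa-1}$ is binomial with parameters $\kappa-1$ and $1-\alpha^{1/(\kappa-1)}$. It converges in law to $Z$ as $\kappa\to\infty$.
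\end{proof}

The sharp factors for two and three levels are $2-\alpha$ and $3-2\alpha-\alpha\ln(1/\alpha)$. If there are $\kappa$ distinct revenues and $2\le L<\kappa$, then $\Pi_L(r)<\min(L,\omega(r))$, because $\sum_iI_i$ takes each of the values $1$ and $\kappa$ with positive probability.

\subsection{Bounds for the LC-MNL Model}\label{sub:mnl}

In the LC-MNL, segment $j$ has attraction values $v_{ji}>0$ and $p^j_i(x)=v_{ji}x_i/(1+\sum_kv_{jk}x_k)$. We use the standard equivalence
\begin{equation}\label{eq:mnl}
R_j(x)\ge\tau\iff\sum_{i\in N}v_{ji}x_i(r_i-\tau)\ge\tau .
\end{equation}
It allows each segment to be represented by a single revenue. Define
\[
\Omega_m(r):=\max\{\omega(r_K):\ K\subseteq N,\ 1\le|K|\le m\}.
\]

\begin{theorem}\label{thm:mnl}
For every LC-MNL with $m$ segments,
\[
\cR^*\le\bar\cR\le\bar\cR^p\le\Omega_m(r)\,\cR^o\le\omega_{\min(m,n)}\,\cR^o .
\]
\end{theorem}

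\begin{proof}
Only the third inequality needs an argument. Let $\gamma_j:=\bar\cR_j\in(0,r_1)$. This value is attained, so \eqref{eq:mnl} gives $\sum_iv_{ji}(r_i-\gamma_j)^+\ge\gamma_j$. Let $t_j$ be the smallest product revenue that is at least $\gamma_j$, and write $S(t):=\{i:r_i\ge t\}$.

Fix $0<t\le t_j$ and put $\tau:=\gamma_jt/t_j$, so that $\tau\le\min(t,\gamma_j)$. The set $S(t)$ contains every product with $r_i\ge\gamma_j$ and no product with $r_i<\tau$. Therefore
\[
\sum_{i\in S(t)}v_{ji}(r_i-\tau)\ge\sum_{i\in N}v_{ji}(r_i-\gamma_j)^+\ge\gamma_j\ge\tau ,
\]
and \eqref{eq:mnl} gives $R_j(S(t))\ge\gamma_jt/t_j$.

Let $\rho_1>\dots>\rho_\kappa$ be the distinct values among $t_1,\dots,t_m$, and let $\rho_{\kappa+1}:=0$. For every $j$,
\[
\sum_{l=1}^\kappa\Big(1-\frac{\rho_{l+1}}{\rho_l}\Big)R_j(S(\rho_l))\ \ge\ \frac{\gamma_j}{t_j}\sum_{l:\,\rho_l\le t_j}(\rho_l-\rho_{l+1})=\gamma_j .
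\]
Multiplying by $\theta_j$ and summing gives $\bar\cR^p\le\omega(\rho)\cR^o$. Since $\kappa\le m$, we have $\omega(\rho)\le\Omega_m(r)$.
\end{proof}

\begin{proposition}\label{prop:mnl}
For every $r$ and $m$, the supremum of $\bar\cR/\cR^*$ over LC-MNL instances with revenues $r$ and $m$ segments is $\Omega_m(r)$. If only $n$, $m$ and $\alpha$ are fixed, it is $\omega_{\min(m,n)}$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:mnl} gives the upper bounds. Let $K$ attain $\Omega_m(r)$. Put $x_i:=r_i/r_1$ for $i\in K$ and $x_i:=0$ otherwise. Then $\prec_x$ is the complete relation on $K$, so $\Phi(r,x)=\omega(r_K)$. Proposition~\ref{prop:tight}(b) gives the first claim. The second is trivial if $\min(m,n)=1$. Otherwise, let the distinct revenues form a geometric progression with $\min(m,n)$ terms.
\end{proof}

The factor $\omega_{\min(m,n)}$ is strictly below $\min(m,\omega_n)$ whenever $2\le m<n$ and $\alpha<1$. With five segments, $\alpha=0.01$ and many products, the bound falls from $5$ to about $3.74$. With $n\to\infty$ and $\alpha=e^{-m}$, the ratio of the new bound to the old one tends to $1-1/e$ as $m$ grows.

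The same idea covers the case in which segments and levels are both limited. In the worst case, $m$ logit segments are equivalent to $m$ products.

\begin{theorem}\label{thm:joint}
Fix $n$, $m$, $L$ and $\alpha$. Consider LC-MNL instances with $n$ products, $m$ segments and revenues in $[\alpha,1]$, and refinements $x$ with at most $L$ levels. The supremum of $R(x)/\cR^*$ equals the supremum of $\Phi(r',x')$ over $\min(m,n)$ products with revenues $r'_i\in[\alpha,1]$ and refinements $x'\neq0$ with at most $L$ levels.
\end{theorem}

\begin{proof}
For the lower bound, add products with $x'_i=0$ until there are $n$ and apply Proposition~\ref{prop:tight}(b). Taking powers preserves the number of levels. For $n\le m$, the upper bound is Theorem~\ref{thm:main}.

Let $m<n$ and $x\ne0$. Put $\gamma_j:=R_j(x)>0$, and let $t_j$ be the smallest product revenue that is at least $\gamma_j$. We have
\[
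\gamma_j=\sum_iv_{ji}x_i(r_i-\gamma_j)=\int_0^1\sum_{i:\,x_i\ge\xi}v_{ji}(r_i-\gamma_j)\,d\xi .
\]
So some level $\xi_j$ of $x$ satisfies $\sum_{i:\,x_i\ge\xi_j}v_{ji}(r_i-\gamma_j)\ge\gamma_j$.

Regard each $j\in M$ as an auxiliary product with revenue $t_j$ and level $\xi_j$. Let $y_j$, $T_s\subseteq M$ and $g_j$ be defined for these auxiliary products, and set
\[
S_s:=\bigcup_{l\in T_s}\{i\in N:\ r_i\ge t_l,\ x_i\ge\xi_l\}.
\]
Fix $j\in T_s$ and put $\tau:=\gamma_jg_j(s)/t_j\le\min(\gamma_j,g_j(s))$. A product $i\in S_s$ with $x_i<\xi_j$ comes from some $l\in T_s$ with $\xi_l<\xi_j$, so $r_i\ge t_l\ge g_j(s)\ge\tau$. A product $i\notin S_s$ with $x_i\ge\xi_j$ has $r_i<t_j$, and hence $r_i<\gamma_j$. These two facts give
\[
\sum_{i\in S_s}v_{ji}(r_i-\tau)\ \ge\sum_{i\in S_s:\,x_i\ge\xi_j}v_{ji}(r_i-\gamma_j)\ \ge\sum_{i:\,x_i\ge\xi_j}v_{ji}(r_i-\gamma_j)\ \ge\ \gamma_j\ \ge\ \tau .
\]
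By \eqref{eq:mnl}, $R_j(S_s)\ge\gamma_jg_j(s)/t_j$ for $0<s\le y_j$. Lemma~\ref{lem:area} now yields $\int_0^{\Phi(t,\xi)}R_j(S_s)\,ds\ge\gamma_j$. Averaging over the segments gives $R(x)\le\Phi(t,\xi)\,\cR^*$.
\end{proof}

\subsection{Bounds for Segments with the Monotone-Utility Property}\label{sub:monotone}

A segment has the \emph{monotone-utility} property of \citet{BFG} if $\cR^*_j$ is non-decreasing in its mean utilities. In that case $\bar\cR_j=\cR_j^*$. For regular segments, the factor $m$ in their Theorem 2 can be lowered for every $\alpha$ and every $m\ge2$.

\begin{theorem}\label{thm:monotone}
If every segment satisfies (A1) and $\bar\cR_j=\cR^*_j$, then
\[
\bar\cR\le\bar\cR^p\le\frac{1-(1-\alpha)^m}{\alpha}\,\cR^* .
\]
\end{theorem}

\begin{proof}
Let $S_j$ be an optimal assortment for segment $j$. Fix $U\subseteq N$ and let $\Delta:=\sum_{k\in U\setminus S_j}p^j_k(S_j\cup U)$. By (A1), $R_j(U)\ge r_n\Delta$. When $U$ is added to $S_j$, no alternative in $S_j\cup\{0\}$ gains probability, and together they lose $\Delta$. Hence $R_j(S_j\cup U)\ge\cR^*_j-(r_1-r_n)\Delta$. Since $\alpha(r_1-r_n)=(1-\alpha)r_n$, we obtain
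\begin{equation}\label{eq:coin}
\alpha R_j(S_j\cup U)+(1-\alpha)R_j(U)\ge\alpha\cR^*_j .
\end{equation}
Select each segment independently with probability $\alpha$, and let $T$ be the union of the sets $S_l$ over the selected segments. Conditioning on the selection of the segments other than $j$ and applying \eqref{eq:coin} gives $\E R_j(T)\ge\alpha\cR^*_j$. So $\E R(T)\ge\alpha\bar\cR^p$. With probability $(1-\alpha)^m$ no segment is selected, so $\E R(T)\le(1-(1-\alpha)^m)\cR^*$.
\end{proof}

\begin{proposition}\label{prop:monotone}
Fix $m\ge2$ and $\alpha$. Over mixtures of $m$ RUM segments with the monotone-utility property and any number of products, the supremum of $\bar\cR/\cR^*$ is at least $\E\min(m,1+Z)$. In particular, Theorem~\ref{thm:monotone} is tight for $m=2$.
\end{proposition}

\begin{proof}
Take the instances of Proposition~\ref{prop:levels} with $L=m$. Let segment $d$ consist of the types $\sigma$ of length $d$, discarding segments of weight zero. Within a segment the sets $D_\sigma$ are pairwise disjoint. The segment is therefore a RUM with a single vector of mean utilities, in which type $\sigma$ has noise $0$ on $D_\sigma\cup\{0\}$ and $-\infty$ elsewhere.

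For any vector of mean utilities, it is optimal for this segment to offer from each $D_\sigma$ one product of highest revenue among those of positive utility, if there is one. The resulting revenue is non-decreasing in the mean utilities. So each segment has the monotone-utility property, and Proposition~\ref{prop:levels} gives the lower bound. For $m=2$, both bounds equal $2-\alpha$.
\end{proof}

The worst-case ratio $\Gamma_m(\alpha)$ for regular monotone-utility segments thus satisfies
\begin{equation}\label{eq:gap}
\E\min(m,1+Z)\ \le\ \Gamma_m(\alpha)\ \le\ \min\Big\{\frac{1-(1-\alpha)^m}{\alpha},\ 1+\ln\frac1\alpha\Big\}.
\end{equation}
For fixed $m\ge2$, both sides are $m-\alpha^{1+o(1)}$ as $\alpha\to0$. Since $\omega_m=m-(m-1)\alpha^{1/(m-1)}$, Theorem~\ref{thm:mnl} does not extend to this class when $m\ge3$.

The two sides of \eqref{eq:gap} are also close for large $m$, uniformly in $\alpha$. As a function of $\E Z$, the quantity $\E\min(m-1,Z)$ is concave and increasing, and it vanishes at $0$. At $\E Z=m-1$ it equals $m-1-\frac12\E|Z-\E Z|\ge m-1-\frac12\sqrt{m-1}$. Hence the left side of \eqref{eq:gap} is at least $1-1/(2\sqrt{m-1})$ times $\min\{m,1+\ln(1/\alpha)\}$, and this minimum is at least the right side.

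\section{Concluding remarks}

The worst-case gain from a refinement depends only on the revenues and on the order in which the refinement ranks the products. Equation \eqref{eq:exact} gives this gain for every feasible set. For a given $\alpha$, the sharp factor is $\E\min(L,1+Z)$ with $L$ levels, and it is $\omega_{\min(m,n)}$ for the LC-MNL. Two questions remain open: (1) the exact value of $\Gamma_m(\alpha)$ for $m\ge3$; and (2) whether the finite-dimensional maximization in Theorem~\ref{thm:joint} has a closed form for all $L<\min(m,n)$.

\begin{thebibliography}{9}

\bibitem[Aouad et al.(2018)]{AFLS}
A.~Aouad, V.~Farias, R.~Levi and D.~Segev. The approximability of assortment optimization under ranking preferences. \emph{Operations Research} 66(6):1661--1669, 2018.

\bibitem[Berbeglia et al.(2021)]{BFG}
G.~Berbeglia, A.~Flores and G.~Gallego. The refined assortment optimization problem. arXiv:2102.03043, 2021.

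\bibitem[Berbeglia and Joret(2020)]{BJ}
G.~Berbeglia and G.~Joret. Assortment optimisation under a general discrete choice model: A tight analysis of revenue-ordered assortments. \emph{Algorithmica} 82(4):681--720, 2020.

\bibitem[Berbeglia et al.(2026)]{BST}
G.~Berbeglia, M.~Suzuki and M.~K.~Tam. Assortment optimization under the perception-adjusted Luce model. arXiv:2610.30904, 2026.

\bibitem[El Housni and Topaloglu(2023)]{EHT}
O.~El Housni and H.~Topaloglu. Joint assortment optimization and customization under a mixture of multinomial logit models: On the value of personalized assortments. \emph{Operations Research} 71(4):1197--1215, 2023.

\bibitem[Gallego and Berbeglia(2021)]{GB}
G.~Gallego and G.~Berbeglia. The limits of personalization in assortment optimization. arXiv:2109.14861, first version 2021.

\bibitem[Rusmevichientong et al.(2014)]{RSTT}
P.~Rusmevichientong, D.~Shmoys, C.~Tong and H.~Topaloglu. Assortment optimization under the multinomial logit model with random choice parameters. \emph{Production and Operations Management} 23(11):2023--2039, 2014.

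\bibitem[Talluri and van Ryzin(2004)]{TvR}
K.~Talluri and G.~van Ryzin. Revenue management under a general discrete choice model of consumer behavior. \emph{Management Science} 50(1):15--33, 2004.

\end{thebibliography}

\end{document}
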